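\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}

\title{A short deterministic proof for the\\ rainbow connectivity Maker-Breaker game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barkey, Borchardt, Clemens, Maksimovi\'c, Mikala\v{c}ki and Stojakovi\'c showed that, for fixed $s\geq 3$, the rainbow-connectivity game on $s$ copies of $K_n$ has threshold bias of order $n^{1-1/\lceil s/2\rceil}$, and that below this order Maker obtains the optimal number of rainbow paths, up to a constant factor, between any two vertices. We give a short, self-contained proof of their theorem. Maker follows a greedy rule for a single potential function, and no randomness or auxiliary game is needed. We also shorten the argument for Breaker. Both strategies carry over to the diameter game.
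\end{abstract}

\section{Introduction}

\subsection{Rainbow Combinatorics}

A \emph{graph system} is a collection $\{G_1,\ldots,G_s\}$ of graphs on a common vertex set. We view it as a multigraph in which the edges of $G_c$ have color $c$, and we call a subgraph \emph{rainbow} if no color occurs in it twice. Many classical results have counterparts for graph systems, see the survey~\cite{SWW}. The property that concerns us, connecting all pairs of vertices by rainbow paths, goes back to Chartrand et al.~\cite{CJMZ}.

\subsection{Maker-Breaker games}

In a $(1:b)$ Maker-Breaker game on a finite \emph{board} $X$, each round consists of Maker claiming one free element of $X$ and Breaker replying with $b$ free elements, or with all that remain. Maker wins if her final set has a prescribed increasing property. The least $b$ for which Breaker can prevent this is the \emph{threshold bias}. Its study began with Chv\'atal and Erd\H{o}s~\cite{CE}, and the book~\cite{HKSS} gives an introduction.

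\subsection{Maker-Breaker games on graph systems}

Barkey et al.~\cite{BBCMMS} introduced the following game.

\begin{definition}[Rainbow-connectivity game $\mathcal{C}_{s,n}$]
The board consists of the edges of $s$ copies of $K_n$, one in each color $c\in[s]$, on the vertex set $V=[n]$. Maker wins if her edges contain a rainbow path between any two vertices.
\end{definition}

The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~4]{BBCMMS}}]\label{thm:main}
For every $s\geq3$ there are $C,\beta,\gamma>0$ such that, for all large $n$, the $(1:b)$ game $\mathcal{C}_{s,n}$ behaves as follows.
\begin{enumerate}
\item[(a)] Breaker wins whenever $b\geq Cn^{1-1/\lceil s/2\rceil}$.
\item[(b)] Whenever $1\leq b\leq\gamma n^{1-1/\lceil s/2\rceil}$, Maker has a strategy which gives her, for all distinct $v,w\in V$ and every ordering of the colors, at least $\beta n^{s-1}b^{-s}$ paths of length $s$ from $v$ to $w$ that use the colors in this order. In particular, she wins.
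\end{enumerate}
\end{theorem}

Our proof gives $C=10s$, $\gamma=1/(150s)$ and $\beta=\gamma^s$. Since the number of paths in (b) depends on $b$, we treat every bias in the range directly.

As in~\cite{BMP,BBCMMS}, Maker grows neighborhoods around $v$ and $w$ and joins them by an edge. The difficulty is that these neighborhoods only emerge during the game, when Breaker may already own many edges between them. Asking for an edge between \emph{all} pairs of large sets avoids this problem, but costs a logarithmic factor~\cite{BMP}. Barkey et al.\ instead interleave three randomized strategies, based on the MinBox game of Ferber, Krivelevich and Naves~\cite{FKN} and on two copies of the balancing game of Allen et al.~\cite{ABKNP}. They then bound, level by level, the number of Breaker's edges that enter the relevant sets as the neighborhoods grow.

We put all possible future neighborhoods into one potential function from the start, discounting each of them by a factor $b$ for every edge that Maker still needs in order to create it. Breaker's early edges are then accounted for automatically, and the discount removes the logarithm. The result is a general criterion, Lemma~\ref{lem:criterion}, from which (b) follows by estimating two sums.

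The ingredients of this potential are classical. Its exponential factor comes from the method of Erd\H{o}s and Selfridge~\cite{ES} and Beck~\cite{Beck}, which also underlies~\cite{ABKNP}. The discount is the usual first-moment weight for Picker-Chooser games, see, e.g.,~\cite[Lemma~1.2]{Nenadov}. Serving the most endangered vertex first is the idea of~\cite{GS,FKN}, and our estimate for expansion is a weighted form of a union bound of Krivelevich~\cite{Kriv}. What we add is the combination of these weights in one potential. For (a), we keep the plan of~\cite{BBCMMS}, which is to close off balls around two vertices and then block connections between them. Playing in stages makes their control of Maker's degrees and their case analysis unnecessary.

\subsection{Diameter game}

In the \emph{diameter game} $\mathcal{D}_{s,n}$ of Balogh, Martin and Pluh\'ar~\cite{BMP}, the board is $E(K_n)$ and Maker aims for a spanning subgraph of diameter at most $s$. Our strategies also recover the following result.

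\begin{theorem}[{\cite[Theorem~10]{BBCMMS}}]\label{thm:diameter}
For fixed $s\geq3$, the threshold bias of $\mathcal{D}_{s,n}$ is $\Theta(n^{1-1/\lceil s/2\rceil})$.
\end{theorem}

\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} contains the criterion and its proof. Theorems~\ref{thm:main} and~\ref{thm:diameter} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concluding} comments on growing $s$.

\medskip

\textbf{Notation.}
We write $M$ and $B$ for the current sets of Maker's and Breaker's elements; all other elements are \emph{free}. Given $s\geq3$, we put
$$
k=\lceil s/2\rceil-1\qquad\text{and}\qquad m=n^{1/(k+1)},
$$
so that $k\geq1$, $s\in\{2k+1,2k+2\}$ and $n^{1-1/\lceil s/2\rceil}=m^k=n/m$. We assume throughout that $n$ is large in terms of $s$. Euler's number is denoted by $\ee$.

\section{Preliminaries}\label{sec:prelim}

We need only one tool. Suppose that the board contains some pairwise disjoint sets, called \emph{boxes}, and that $d\in\mathbb{N}$ is given. A \emph{selection} is a subset of the union of the boxes that has either $0$ or $d$ elements in each box. In the lemma below, a pair $(S,F)$ stands for the demand ``if Maker selects $S$, then she must get her share of $F$''.

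\begin{lemma}\label{lem:criterion}
Let $b,d\in\mathbb{N}$, and let $X$ be a board with at most $2^d$ boxes, each of size $24bd$. Let $\cP$ be a family of pairs $(S,F)$, where $S$ is a selection and $F\subseteq X$, such that
\begin{equation}\label{eq:criterion}
\sum_{(S,F)\in\cP} b^{-|S|}\,2^{-|F|/(8b)}<\frac12 .
\end{equation}
Then Maker can play the $(1:b)$ game on $X$ so that, at the end, $M$ contains a selection $D$ which meets every box and satisfies
$$
|F\cap M|>\frac{|F|}{10b}\qquad\text{for all $(S,F)\in\cP$ with $S\subseteq D$.}
$$
In particular, $S\not\subseteq D$ whenever $(S,\varnothing)\in\cP$.
\end{lemma}

\begin{proof}
Add the pair $(\varnothing,Q)$ to $\cP$ for every box $Q$. This increases the sum in~\eqref{eq:criterion} by at most $2^d2^{-3d}$, so it stays below $1$.

Maker builds $D$ one element at a time, starting from $D=\varnothing$. A box is \emph{active} while it contains fewer than $d$ elements of $D$. The \emph{weight} of a pair $(S,F)$ is $0$ if some box that meets $S$ contains an element of $D\setminus S$. Otherwise it is
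$$
b^{-|S\setminus D|}\cdot 2^{\,|F\cap B|/(4b)\,-\,|F\cap M|\,-\,|F|/(8b)} .
$$
Let $\Phi$ be the total weight of all pairs. Initially $\Phi<1$.

\medskip

\textbf{Strategy:} Maker plays in phases of one or two rounds.
\begin{enumerate}
\item[(1)] She claims a free element $y$ that maximizes the total weight of the pairs with $y\in F$. Breaker replies.
\item[(2)] If $y$ lies in an active box $Q$, the phase has a second round. Maker claims a free element $z\in Q$ that minimizes the total weight of the pairs with $z\in S$, and adds $z$ to $D$. Breaker replies.
\end{enumerate}

\textbf{Strategy discussion:} We show by induction that $\Phi<1$ after every phase.

\begin{claim}\label{clm:free}
Suppose that $\Phi<1$ at the start or end of a phase. If $(S,F)\in\cP$ and $S\subseteq D$, then $F$ has more than $|F|/2-5b|F\cap M|$ free elements. Moreover, every active box has more than $2bd+10b$ free elements.
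\end{claim}

\begin{proof}
No box contains more than $d$ elements of $D$, so $S\subseteq D$ implies that $S$ and $D$ agree on every box that meets $S$. The weight of $(S,F)$ is thus given by the formula above. As it is less than $1$, we get $|F\cap B|<|F|/2+4b|F\cap M|$, and the first statement follows. An active box $Q$ satisfies $|Q\cap M|=2|Q\cap D|\leq2d-2$ by the strategy. Applying the first statement to $(\varnothing,Q)$ gives the second.
\end{proof}

\begin{claim}\label{clm:monotone}
If $\Phi<1$ at the start of a phase, then Maker can carry out the phase, and $\Phi$ is no larger at its end.
\end{claim}

\begin{proof}
Let $\lambda$ be the maximum in (1). Claiming $y$ lowers $\Phi$ by $\lambda/2$, so it suffices to show that the rest of the phase raises $\Phi$ by at most $\lambda/2$. Call a pair $(S,F)$ \emph{affected} if the phase has a second round and $S$ meets its box $Q$.

When Maker chooses $z$, the box $Q$ still has at least $2bd$ free elements by Claim~\ref{clm:free}. Each set $S$ contains at most $d$ of them. By averaging, the pairs with $z\in S$ carry at most a $1/(2b)$-fraction of the current weight of the affected pairs. Maker's move multiplies their weights by at most $b$ and gives weight $0$ to all other affected pairs. It therefore reduces the total weight of the affected pairs to at most half. Each of Breaker's two replies multiplies any weight by at most $2^{1/4}$, so this total does not increase.

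For an unaffected pair, Maker's second move cannot increase the weight. Let $R$ be the set of the at most $2b$ elements that Breaker claims in the phase. They multiply the weight of $(S,F)$ by
$$
2^{|F\cap R|/(4b)}\leq1+\frac{|F\cap R|}{4b},
$$
since $2^x\leq1+x$ for $x\in[0,1]$. Every $x\in R$ was free when $y$ was chosen, so the pairs with $x\in F$ had total weight at most $\lambda$ at that time, and hence also just after $y$ was claimed. The unaffected pairs thus gain at most $|R|\lambda/(4b)\leq\lambda/2$.
\end{proof}

Hence $\Phi<1$ at the end of the game. No element is free then, so Claim~\ref{clm:free} shows that no box is active, and that $|F\cap M|>|F|/(10b)$ for all $(S,F)\in\cP$ with $S\subseteq D$.
\end{proof}

\section{Rainbow connectivity game and diameter game}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

\begin{proof}
Let $b\geq10sm^k$. After Maker's first move, Breaker picks two vertices $v,w$ that she has not touched. He will block all $v,w$-paths of length at most $2k+2$, rainbow or not.

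The game opens with $k$ stages, where stage $i$ has $\lceil m^i/2\rceil$ rounds. (Should the board run out, the remaining rounds are empty.) At any time, let $W$ consist of $v$, $w$ and all vertices that Maker has touched so far during these stages. Let $W_0=\{v,w\}$, and let $W_i$ be the set $W$ at the end of stage $i$. After stage $k$ we thus always have $W=W_k$. Since $|W_i|\leq|W_{i-1}|+m^i+2$ and $m\geq4$, induction gives $|W_i|\leq2m^i$.

\medskip

\textbf{Strategy:} When Maker has claimed an edge $xy$, Breaker replies as follows.
\begin{enumerate}
\item[(i)] He claims all free edges with both ends in $W\cup\{x,y\}$.
\item[(ii)] During stage $i$, he then claims as many free edges meeting $W_{i-1}$ as he can.
\end{enumerate}
Any remaining edges of his turn are arbitrary.

\medskip

\textbf{Strategy discussion:} In the first round, (i) takes at most $6s$ edges. In later rounds, every edge required by (i) contains $x$ or $y$, so there are at most $2s|W|+s\leq6sm^k$ of them. Hence Breaker can always follow (i), with at least $4sm^k$ edges left for (ii). Over stage $i$ this amounts to at least $2sm^{k+i}\geq sn|W_{i-1}|$ edges, so no free edge meets $W_{i-1}$ after that stage. Every edge at $W_{i-1}$ that Maker ever claims therefore has both ends in $W_i$. It follows that $W_k$ contains all vertices within distance $k$ of $\{v,w\}$ in her final graph.

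Suppose that this graph has a $v,w$-path $P$ of length at most $2k+2$. Then at most one vertex of $P$ lies outside $W_k$. Since Breaker takes all edges between $v$ and $w$ in the first round, $P$ has an inner vertex. Let $y$ be an inner vertex that Maker first touches as late as possible. If $P$ has a vertex outside $W_k$, it must be $y$. So, right after Maker claims her first edge at $y$, all other vertices of $P$ belong to $W$, and by (i) Breaker takes all free edges from $y$ to them. Maker thus owns at most one edge from $y$ to the rest of $P$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

\begin{proof}
Let $\gamma=1/(150s)$ and $1\leq b\leq\gamma m^k$. Put
$$
r=\left\lceil\frac{\gamma n}{b}\right\rceil,\qquad d=2r,\qquad a=\left\lceil\frac{240b}{r}\right\rceil .
$$
Then $r\geq m$, and so $r^k\geq b/\gamma\geq240b$. As $r^{k-1}$ is an integer, this gives
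\begin{equation}\label{eq:reach}
r^{k-1}\geq a .
\end{equation}

Split $V=[n]$ into $s+1$ intervals $V_1,\ldots,V_{s+1}$ whose sizes differ by at most one. Orient the edges of every color so that the out-neighbors of $x$ are $x+2,x+4,\ldots$ and $x-1,x-3,\ldots$. Each edge receives exactly one direction, and in each color every vertex has at least $|V_j|/2-1\geq n/(3s)$ out-neighbors in $V_j$. Also,
$$
24bd=48br\leq48\gamma n\left(1+\frac1m\right)\leq\frac{n}{3s}.
$$
For each vertex $x$, color $c$ and index $j$, we can therefore fix a box $Q(x,c,j)$ consisting of $24bd$ edges of color $c$ directed from $x$ into $V_j$. These $s(s+1)n\leq2^d$ boxes are pairwise disjoint. The orientation is only used for bookkeeping; Maker's paths need not respect it.

A \emph{fan} of order $t$ is a selection $S$ that meets exactly $t$ boxes, all with the same $c$ and the same $j$. Let $H(S)\subseteq V_j$ be the set of heads of its edges. We define two families of pairs.
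\begin{itemize}
\item $\cP_1$ consists of the pairs $(S,\varnothing)$, where $S$ is a fan of some order $t\in[a]$ with $|H(S)|<rt$.
\item $\cP_2$ consists of the pairs $(S\cup S',F)$, where $S$ and $S'$ are fans of order $a$ into different intervals, $|H(S)|,|H(S')|\geq ra$, and $F$ is the set of all edges of one color between $H(S)$ and $H(S')$.
\end{itemize}
In the second case $S$ and $S'$ use different boxes, so $S\cup S'$ is a selection of size $|S|+|S'|$.

\medskip

\textbf{Strategy:} Maker follows Lemma~\ref{lem:criterion} with $\cP=\cP_1\cup\cP_2$.

\medskip

\textbf{Strategy discussion:} We check the hypothesis of the lemma, and then count paths.

\begin{claim}
The family $\cP$ satisfies~\eqref{eq:criterion}.
\end{claim}

\begin{proof}
We start with $\cP_1$. A fan of order $1$ has $2r$ heads, so only orders $2\leq t\leq a$ occur. In that case $a\leq480b/r$, and so $rt\leq480b\leq n$. To specify a fan of order $t$ in $\cP_1$, choose $c$ and $j$, the $t$ tails, a set of $rt$ vertices containing all heads, and $2r$ heads in this set for each tail. These fans thus contribute at most
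$$
s(s+1)\,n^t\binom{n}{rt}\binom{rt}{2r}^{t}b^{-2rt}
\leq s(s+1)\,n^t\left(\frac{\ee^3}{4}\cdot\frac{n}{rb}\cdot\frac tb\right)^{rt}
\leq s(s+1)\left(n2^{-r}\right)^t .
$$
The last step uses $n/(rb)\leq1/\gamma$ and $t/b\leq480/r$, together with $r\geq m\to\infty$. Since $r\geq m$, the sum over $t$ is $o(1)$.

For $\cP_2$, note that the sum of $b^{-|S|}$ over all fans of order $a$ is at most
$$
s(s+1)\,n^a\binom{24bd}{d}^{a}b^{-da}\leq s(s+1)\,n^a(24\ee)^{2ra}\leq s(s+1)\,n^a2^{14ra}.
$$
Every set $F$ occurring in $\cP_2$ has $|F|\geq(ra)^2\geq240b\cdot ra$. Hence $\cP_2$ contributes at most
\[
s\left(s(s+1)\,n^a2^{14ra}\right)^2 2^{-30ra}=s^3(s+1)^2\left(n2^{-r}\right)^{2a}=o(1).\qedhere
\]
\end{proof}

Let $D\subseteq M$ be the selection given by the lemma. For a nonempty set $A\subseteq V$, the edges of $D$ in the boxes $Q(x,c,j)$ with $x\in A$ form a fan of order $|A|$. Denote its set of heads by $N_{c,j}(A)$. The families $\cP_1$ and $\cP_2$, in this order, give the following properties for all colors $c,c',c''$ and all indices $j\neq j'$.
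\begin{enumerate}
\item[(P1)] If $|A|\leq a$, then $|N_{c,j}(A)|\geq r|A|$.
\item[(P2)] If $|A|=|A'|=a$, then Maker owns at least $a^2r^2/(10b)$ edges of color $c$ between $N_{c',j}(A)$ and $N_{c'',j'}(A')$.
\end{enumerate}

Fix distinct vertices $v,w$ and an ordering $c_1,\ldots,c_s$ of the colors. After relabeling the intervals, we may assume that $v,w\notin V_1\cup\dots\cup V_{s-1}$. We count the sequences $v=x_0,x_1,\ldots,x_s=w$ such that $x_i\in V_i$ for $0<i<s$ and Maker owns the edge $x_{i-1}x_i$ of color $c_i$ for all $i\in[s]$. Every such sequence is a path of the required kind.

Let $\ell\geq0$ be minimal with $r^\ell\geq a$. By~\eqref{eq:reach} we have $\ell\leq k-1$, and so $q:=s-3-2\ell\geq0$. Applying (P1) to single vertices, we find at least $r^q$ choices for $x_1,\ldots,x_q$. Fix one of them and put $h=q+\ell$.

Starting from $\{x_q\}$, apply (P1) $\ell$ times with the appropriate colors and intervals, each time keeping a subset exactly $r$ times as large as the previous one. This is possible since $r^i<a$ for $i<\ell$. We obtain a set $A$ of $r^\ell$ choices for $x_h$, each reached from $x_q$ by a suitable path. Working backwards from $\{w\}$ in the same way gives a set $A'$ of $r^\ell$ choices for $x_{s-\ell}=x_{h+3}$.

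For $x\in A$ and $x'\in A'$, let $p(x,x')$ be the number of valid choices for $(x_{h+1},x_{h+2})$ when $x_h=x$ and $x_{h+3}=x'$. If $A_0\subseteq A$ and $A_0'\subseteq A'$ have size $a$, then (P2), applied to the edges of color $c_{h+2}$ between $N_{c_{h+1},h+1}(A_0)$ and $N_{c_{h+3},h+2}(A_0')$, shows that the average of $p$ on $A_0\times A_0'$ is at least $r^2/(10b)$. Averaging over $A_0$ and $A_0'$, we get the same bound for the average of $p$ on $A\times A'$. The number of paths is therefore at least
\[
r^q\cdot r^{2\ell}\cdot\frac{r^2}{10b}=\frac{r^{s-1}}{10b}\geq\gamma^s n^{s-1}b^{-s}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diameter}}

\begin{proof}
Breaker's argument needs only that at most $s$ edges join any two vertices, so he wins $\mathcal{D}_{s,n}$ for $b\geq10sm^k$. Maker's argument never uses that $c_1,\ldots,c_s$ are distinct. On a single copy of $K_n$ she keeps only the boxes and pairs of one color, and for $b\leq\gamma m^k$ she obtains paths of length $s$ between any two vertices.
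\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The proof in~\cite{BBCMMS} extends to $s=o(\sqrt{\log n})$, and its authors ask what happens between this range and $s=\log n$. In Section~\ref{sec:proofs}, all estimates that rely on $n$ being large remain valid if $m\geq10^6\log n$ and $n$ exceeds an absolute constant; note that then $s\leq2\log n/\log m\leq\log n$. So for every fixed $\varepsilon>0$ and $3\leq s\leq(2-\varepsilon)\log n/\log\log n$, Theorem~\ref{thm:main} holds with $C=10s$, $\gamma=1/(150s)$ and $\beta=\gamma^s$. This determines the threshold bias in that range up to a factor $O(s^2)$. We do not know the correct dependence on $s$.

\begin{thebibliography}{99}

\bibitem{ABKNP}
P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, H.~Naves and Y.~Person, \emph{Making spanning graphs}, arXiv:1711.05311 (2017).

\bibitem{BMP}
J.~Balogh, R.~Martin and A.~Pluh\'ar, \emph{The diameter game}, Random Structures \& Algorithms \textbf{35} (2009), 369--389.

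\bibitem{BBCMMS}
J.~Barkey, B.~Borchardt, D.~Clemens, M.~Maksimovi\'c, M.~Mikala\v{c}ki and M.~Stojakovi\'c, \emph{Rainbow connectivity Maker-Breaker game}, arXiv:2603.09770 (2026).

\bibitem{Beck}
J.~Beck, \emph{Remarks on positional games.~I}, Acta Mathematica Hungarica \textbf{40} (1982), 65--71.

\bibitem{CJMZ}
G.~Chartrand, G.~L.~Johns, K.~A.~McKeon and P.~Zhang, \emph{Rainbow connection in graphs}, Mathematica Bohemica \textbf{133} (2008), 85--98.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s, \emph{Biased positional games}, Annals of Discrete Mathematics \textbf{2} (1978), 221--229.

\bibitem{ES}
P.~Erd\H{o}s and J.~L.~Selfridge, \emph{On a combinatorial game}, Journal of Combinatorial Theory, Series~A \textbf{14} (1973), 298--301.

\bibitem{FKN}
A.~Ferber, M.~Krivelevich and H.~Naves, \emph{Generating random graphs in biased Maker-Breaker games}, Random Structures \& Algorithms \textbf{47} (2015), 615--634.

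\bibitem{GS}
H.~Gebauer and T.~Szab\'o, \emph{Asymptotic random graph intuition for the biased connectivity game}, Random Structures \& Algorithms \textbf{35} (2009), 431--443.

\bibitem{HKSS}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, \emph{Positional games}, Oberwolfach Seminars, vol.~44, Birkh\"auser, 2014.

\bibitem{Kriv}
M.~Krivelevich, \emph{The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$}, Journal of the American Mathematical Society \textbf{24} (2011), 125--131.

\bibitem{Nenadov}
R.~Nenadov, \emph{Probabilistic and game thresholds}, arXiv:2610.30730 (2026).

\bibitem{SWW}
W.~Sun, G.~Wang and L.~Wei, \emph{Transversal structures in graph systems: A survey}, arXiv:2412.01121 (2024).

\end{thebibliography}

\end{document}
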